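\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Well-posedness of viscoelastic boundary layers]{A short proof of well-posedness for viscoelastic boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local Sobolev well-posedness is studied for the two-dimensional viscoelastic Prandtl equations with a rank-one deformation tensor. Li, Wang, Xie and Zhang treated this problem by Picard iteration and a chain of five energy lemmas. We construct the solution by a recursion in which each step is a scalar linear ODE, and we control the recursion by one short estimate. No iteration or linear evolution theory is needed. We also show that their theorem needs a correction. It is true when the Sobolev norms are taken in stream function coordinates, where their estimates are made, and it is true in the physical coordinates for polynomially decaying data. With unweighted norms in the physical coordinates it is false.
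\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\T\times\R_+$, where $\T=\R/2\pi\mathbb Z$. We study the viscoelastic boundary layer system
\begin{equation}\label{BL}
\begin{cases}
\p_tu+u\p_xu+v\p_yu-\p_y^2u-f\cdot\p_xf-g\cdot\p_yf=-\p_xP,\\
\p_tf+u\p_xf+v\p_yf-f\p_xu-g\p_yu=0,\\
\p_xu+\p_yv=0,\qquad \p_xf+\p_yg=0,\\
(u,v,g)|_{y=0}=0,\qquad \lim\limits_{y\to\infty}(u,f)=(U,F)(t,x),\qquad (u,f)|_{t=0}=(u_0,f_0).
\end{cases}
\end{equation}
The velocity is $(u,v)$, and $f=(f_1,f_2)$, $g=(f_3,f_4)$ are the two rows of the deformation tensor. The given outer flow obeys the Bernoulli law
\begin{equation}\label{Ber}
\p_tU+U\p_xU-F\cdot\p_xF=-\p_xP,\qquad \p_tF+U\p_xF-F\p_xU=0 .
\end{equation}
Since $v=-\int_0^y\p_xu$ and $g=-\int_0^y\p_xf$, the unknown is $W=(u,f)$. We write $W_0=(u_0,f_0)$ and $W_\infty=(U,F)$.

For $f=0$ this is the Prandtl equation. That equation is well-posed in finite regularity for monotone profiles \cite{O,AWXY,MW}, while its linearization at a non-monotone shear flow can be ill-posed \cite{GD}. Liu, Xie and Yang \cite{LXY} found that a non-vanishing tangential magnetic field can replace monotonicity, and they proposed the magnetic stream function as a normal coordinate. Liu, Wang, Xie and Yang \cite{LWXY} used this coordinate to solve the MHD boundary layer equations without resistivity. For elastic fluids, Renardy and Wang \cite{RW} solved a layer model without a viscous term in Lagrangian variables. The system \eqref{BL} is due to Li, Wang, Xie and Zhang \cite{LWXZ}, who adapted the method of \cite{LWXY} to rank-one deformation tensors. (The term $-P$ in their first equation is a misprint for $-\p_xP$.) Our aim is a simpler proof of their well-posedness theorem. Their linear ill-posedness theorem is not discussed here.

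We fix some notation. Let $D^\alpha=\p_t^{\alpha_1}\p_x^{\alpha_2}\p_y^{\alpha_3}$ and, for $\ell\ge0$,
\[
\|a(t)\|_{j,\ell}^2=\sum_{|\alpha|\le j}\|(1+y)^\ell D^\alpha a(t)\|_{L^2(\Omega)}^2,\qquad
|a(t)|_j=\sup_{n\in\mathbb N}\sum_{|\alpha|\le j}\|D^\alpha a(t)\|_{L^2(\T\times(n,n+1))}.
\]
Both norms include time derivatives. The space $\cH^j_\ell$ consists of the functions with $\|a(t)\|_{j,\ell}\in L^\infty_t$, and $H^j_\ell$ is its analogue for functions independent of $t$. The index $\ell=0$ is omitted.

Given $k\in\R^2$, put
\[
h=k\cdot f,\qquad \phi=\int_0^yh\,dy'.
\]
If $\inf h>0$, then $(t,x,z)$ with $z=\phi(t,x,y)$ are the \emph{stream coordinates}. We write $a^\sharp$ for the function $a$ expressed in them, and use the notation above with $z$ in place of $y$. A solution on $[0,T]$ is \emph{admissible} if $W\in C^2([0,T]\times\overline\Omega)$, $W$ and the normal derivative of $u$ are bounded, and $\inf h>0$. The data are \emph{compatible up to order $m$} if the values $\p_t^ju|_{t=0}$, computed from the equations, vanish on the boundary for $0\le j\le m$.

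\begin{theorem}\label{T1}
Let $m\ge4$. Let the outer flow satisfy \eqref{Ber} and
\begin{equation}\label{out}
\sup_{0\le t\le T_0}\sum_{i+j\le2m}\|\p_t^i\p_x^j(U,P,F)(t)\|_{L^2(\T)}<\infty .
\end{equation}
Let $W_0\in C^2(\overline\Omega)$ be bounded and compatible up to order $m$. Suppose that, for some $k\in\R^2$ and $\sigma_0>0$,
\begin{equation}\label{str}
f_{1,0}f_{4,0}-f_{2,0}f_{3,0}=0,\qquad k\cdot f_0\ge2\sigma_0\qquad\text{in }\Omega .
\end{equation}
Assume one of the following:
\[
\textup{(a)}\quad W_0^\sharp-W_\infty(0)\in H^{3m};\qquad\qquad
\textup{(b)}\quad W_0-W_\infty(0)\in H^{3m}_{3m}.
\]
Then \eqref{BL} has exactly one admissible solution on some interval $[0,T_*]$, $T_*>0$. It satisfies
\[
k\cdot f\ge\sigma_0,\qquad W^\sharp-W_\infty\in\cH^m .
\]
In case \textup{(b)} we also have $W-W_\infty\in\cH^m$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{LWXZ} is stated with $W_0-W_\infty(0)\in H^{3m}$ and $W-W_\infty\in\cH^m$. Its proof is carried out in stream coordinates, and it identifies the Sobolev spaces of the two coordinate systems, both for the data and for the solution. What that argument establishes is therefore case (a), which we prove with the same exponents and no further assumption. Case (b) gives the conclusion exactly as printed, at the price of a weight on the data.
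\end{remark}

The two scales of spaces really differ, because $\p_x\phi$ can grow linearly in $y$. In fact the printed statement, read literally, cannot be proved.

\begin{theorem}\label{T2}
There are a smooth outer flow and data with the following properties. The data satisfy \eqref{str}, they are compatible to all orders, and $W_0-W_\infty(0)\in H^j$ for all $j$. Yet every admissible solution has $f(t)-F(t)\notin H^2(\Omega)$ for every $t>0$.
\end{theorem}

\begin{remark}
By Sobolev embedding, a solution with $W-W_\infty\in\cH^m$ and $k\cdot f\ge\sigma_0$ is admissible. So Theorem \ref{T2} does contradict the literal statement. We make no claim about existence for data that lie only in the unweighted space $H^{3m}$ of the physical variables.
\end{remark}

Let us describe the proof. We first subtract a reference state, so that the unknown vanishes for $t\le0$. We then replace $\p_t$ by a backward difference of step $\eps^2$, replace $\p_x$ by a centered difference of step $\eps$, and delay every term except the highest normal derivative of the velocity. Time remains a continuous variable, so the scheme commutes with all derivatives and needs no compatibility conditions of its own. Solving it amounts to solving an ODE in $z$. Since the unknown starts from zero, it can be kept in the unit ball of $\cH^m$. There every commutator is bounded by a constant, and the normal derivatives of the velocity are small by interpolation. A single estimate, Lemma \ref{main}, then replaces the five energy lemmas and the nonlinear Gronwall induction of \cite{LWXZ}. The contraction argument disappears, and so does the solvability of the linearized system, which is taken as known in \cite{LWXY,LWXZ}.

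Several ingredients are borrowed. The coordinates come from \cite{LXY,LWXY,LWXZ}. As in \cite{LWXY,LWXZ}, we estimate tangential derivatives by symmetry, read $\p_z^2u$ off the equation, and transport $\p_zf$. Reduction to data vanishing in the past is standard for hyperbolic boundary problems; see \cite{RM}. Existence by time discretization goes back to Rothe \cite{R}; see \cite{IT} for quasilinear problems, and \cite{AMU} for the link between semi-explicit schemes and delay equations. Our uniqueness proof is a relative energy argument in the manner of \cite{D}.

Theorem \ref{T1} is proved in Section \ref{S2}, and Theorem \ref{T2} in Section \ref{S3}.

\section{Well-Posedness}\label{S2}

We use the usual two-dimensional product rules. For $s\ge2$ and $j\le s$,
\begin{equation}\label{prod}
\|a\|_{L^\infty}\le C|a|_2,\qquad |ab|_s\le C|a|_s|b|_s,\qquad \|ab\|_{j,\ell}\le C|a|_s\|b\|_{j,\ell},
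\end{equation}
and for $s\ge3$ and $|\alpha|\le s$,
\begin{equation}\label{comm}
\|[D^\alpha,a]b\|_{0,\ell}\le C|a|_s\|b\|_{s-1,\ell}.
\end{equation}
They follow from $H^2\subset L^\infty$ and $H^1\subset L^4$ on each strip $\T\times(n,n+1)$. Likewise $|1/a|_s$ is controlled by $|a|_s$ and $\inf a>0$. Finally, a bound on $\sup_t|a|_4$ puts the derivatives of order at most two in $L^\infty_tH^2\cap W^{1,\infty}_tH^1$ on each strip. These derivatives are then bounded and uniformly H\"older continuous.

\subsection{Coordinate transformation}
Let $e_1=(1,0,0)$. In stream coordinates the problem will become
\begin{equation}\label{S}
\cL(W):=\p_tW+M(W)\p_xW-e_1\big(h\p_z(h\p_zu)-\p_xP\big)=0,\qquad u|_{z=0}=0,
\end{equation}
where
\[
M(W)=\begin{pmatrix}u&-f^{\mathsf T}\\-f&uI_2\end{pmatrix}
\]
is symmetric and linear in $W$. The Bernoulli law says that $\cL(W_\infty)=0$. The far-field condition is the same in both coordinate systems. It will follow from the Sobolev bound, so we leave it aside.

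\begin{lemma}\label{equiv}
Assume \eqref{str}. The map $W\mapsto W^\sharp$ is a bijection between the admissible solutions of \eqref{BL} and those of \eqref{S} with data $W_0^\sharp$. For these solutions
\begin{equation}\label{frozen}
f^\sharp=\Psi'(z)\,h^\sharp,
\end{equation}
where $\Psi:\R_+\to\R^2$ depends only on the data.
\end{lemma}

\begin{proof}
Let $\psi=\int_0^yf\,dy'$, so that $\p_y\psi=f$, $\p_x\psi=-g$ and $\phi=k\cdot\psi$. By \eqref{str}, $g_0$ is parallel to $f_0$ at each point. Hence $\p_x(\psi_0^\sharp)=\big((k\cdot g_0)f_0/h_0-g_0\big)^\sharp=0$, that is, $\psi_0^\sharp=\Psi(z)$ for some $\Psi$.

Let $X=\p_t+u\p_x+v\p_y$. If $\p_xu+\p_yv=0$ and $v|_{y=0}=0$, then
\[
\p_y(X\psi)=Xf-f\p_xu-g\p_yu,\qquad X\psi|_{y=0}=0 .
\]
So the equation for $f$ is equivalent to $X\psi=0$.

Let $W$ solve \eqref{BL}. Then $X\phi=0$, so $X$ becomes $\p_t+u\p_x$ in stream coordinates. The equation $X\psi=0$ now gives $\psi^\sharp=\Psi(z)$ for all $t$. Therefore
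\[
f=\Psi'(\phi)\p_y\phi,\qquad g=-\Psi'(\phi)\p_x\phi .
\]
This proves \eqref{frozen}, and it shows that $f\p_x+g\p_y$ becomes $f\p_x$. Since $\p_y$ becomes $h\p_z$, we obtain \eqref{S}.

Conversely, let $W^\sharp$ solve \eqref{S}. Then $f^\sharp/h^\sharp$ is constant along $\p_t+u^\sharp\p_x$, which gives \eqref{frozen}. Define $z=\phi(t,x,y)$ by inverting $y=\int_0^z dz'/h^\sharp$, and set $W=W^\sharp(t,x,\phi)$. Then $\p_y\phi=h$, $\psi=\Psi(\phi)$ and $W(0)=W_0$. Define $v$ by $X\phi=0$; it vanishes at $y=0$. By \eqref{S}, $Xh=h\p_x(u^\sharp)=h\p_xu-\p_x\phi\,\p_yu$. Hence
\[
0=\p_y(X\phi)=Xh+\p_yu\,\p_x\phi+h\p_yv=h(\p_xu+\p_yv).
\]
The substitutions of the previous paragraph now turn \eqref{S} back into \eqref{BL}.
\end{proof}

These computations do not use the condition $u|_{y=0}=0$, and they apply equally to Taylor expansions in $t$. As the transformation fixes the boundary, the two problems have the same compatibility conditions. The next lemma is needed only for case (b).

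\begin{lemma}\label{weight}
Let $s\ge3$. Suppose that $h\ge\sigma_0$ and $\sup_t|h|_s<\infty$ in one of the two coordinate systems. A function that lies in $\cH^s_{\ell+s}$ in that system lies in $\cH^s_\ell$ in the other. The same holds at $t=0$ for the spaces $H^s_\ell$.
\end{lemma}

\begin{proof}
Call the given normal variable $\eta$. The other one is $\Theta=\int_0^\eta\theta$, with $\theta=h$ or $\theta=1/h$, so the weights and the measures are comparable. The coordinate derivatives of the other system are
\[
\p_t-\theta^{-1}\Theta_t\,\p_\eta,\qquad \p_x-\theta^{-1}\Theta_x\,\p_\eta,\qquad \theta^{-1}\p_\eta .
\]
Since $|(1+\eta)^{-1}\Theta|_s\le C|\theta|_s$, \eqref{prod} shows that each of them maps $\cH^j_{\ell+j}$ into $\cH^{j-1}_{\ell+j-1}$ for $1\le j\le s$.
\end{proof}

From here to the end of Section \ref{S2.5} we work in stream coordinates and omit $\sharp$.

\begin{proposition}\label{P}
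Let $m\ge4$ and $\ell\ge0$, and assume \eqref{Ber} and \eqref{out}. Let $W_0$ be compatible up to order $m$, with $k\cdot f_0\ge2\sigma_0$ and
\begin{equation}\label{data}
\p_z^i\big(W_0-W_\infty(0)\big)\in H^{2m}_\ell,\qquad 0\le i\le m .
\end{equation}
Then \eqref{S} has a solution with data $W_0$ on some interval $[0,T_*]$, such that $h\ge\sigma_0$ and $W-W_\infty\in\cH^m_\ell$.
\end{proposition}

We fix $\ell$, write $\|\cdot\|_j$ for $\|\cdot\|_{j,\ell}$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $\|\cdot\|_0$.

\subsection{Reduction to zero initial data}
Let $W^a=(u^a,f^a)$ be any field. Put $h^a=k\cdot f^a$ and $W=W^a+w$, where $w=(p,q)\in\R\times\R^2$. Then
\begin{equation}\label{diff}
\cL(W)-\cL(W^a)=\p_tw+M(W)\p_xw-e_1h\p_z(h\p_zp+B_1w)-B_0w,
\end{equation}
with the linear terms
\[
B_1w=(k\cdot q)\,\p_zu^a,\qquad B_0w=e_1(k\cdot q)\,\p_z(h^a\p_zu^a)-M(w)\p_xW^a .
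\]

\begin{lemma}\label{ref}
On some interval $[0,T_1]$, $T_1\le1$, there is a field $W^a$ such that
\[
W^a-W_\infty\in\cH^{m+2}_\ell,\qquad W^a(0)=W_0,\qquad u^a|_{z=0}=0,\qquad h^a\ge\tfrac32\sigma_0,
\]
and such that $r=-\cL(W^a)$, extended by zero to $t<0$, belongs to $\cH^m_\ell$.
\end{lemma}

\begin{proof}
Let $V_j$ be the value of $\p_t^j(W-W_\infty)$ at $t=0$ dictated by the equation, that is, by \eqref{diff} with $W_\infty$ in place of $W^a$. We claim that
\[
\p_z^iV_j\in H^{2m-j}_\ell\qquad\text{for } i+j\le m .
\]
For $j=0$ this is \eqref{data}. Next, $\p_z^iV_{j+1}$ is a sum of products whose factors are of three kinds:
\begin{itemize}
\item $\p_z^{i'}V_{j'}$ with $i'\le i+2$ and $j'\le j$;
\item $\p_x\p_z^{i'}V_{j'}$ with $i'\le i$ and $j'\le j$;
\item derivatives of $W_\infty$ of order at most $j+1$, taken at $t=0$.
\end{itemize}
For $i+j+1\le m$, the first two kinds lie in $H^{2m-j-1}_\ell$ by induction, and the third lies in $H^{2m-j-1}(\T)$. Every product has a factor of the first two kinds, so \eqref{prod} proves the claim.

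Let $E$ be a Sobolev extension operator from $\Omega$ to $\T\times\R$, let $\Lambda=(1-\Delta)^{1/2}$, and let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. Set
\[
V=(1+z)^{-\ell}\sum_{j=0}^m\frac{t^j}{j!}\,\chi(t\Lambda)E\big[(1+z)^\ell V_j\big].
\]
The operator $\p_t^i[t^j\chi(t\Lambda)]$ has order $i-j$, uniformly in $t$. Hence $V\in\cH^{2m}_\ell$, and $\p_t^jV(0)=V_j$ for $j\le m$.

Let $\Gamma(t,x)$ be the trace at $z=0$ of the first component of $W_\infty+V$. It has $2m-1\ge m+2$ derivatives in $L^\infty_tL^2(\T)$. By compatibility, $\p_t^j\Gamma(0)=0$ for $j\le m$. Take $W^a=W_\infty+V-e_1\chi(z)\Gamma$. Then $r=\cL(W_\infty)-\cL(W^a)$ lies in $\cH^m_\ell$ by \eqref{diff}. Moreover $\p_t^jr(0)=0$ for $j<m$, so $r$ can be extended by zero. The lower bound on $h^a$ holds for small $T_1$, since $\p_th^a$ is bounded.
\end{proof}

It remains to solve
\begin{equation}\label{w}
\p_tw+M(W^a+w)\p_xw-e_1h\p_z(h\p_zp+B_1w)=B_0w+r,\qquad p|_{z=0}=0,
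\end{equation}
with $w=0$ for $t\le0$. Here $h=h^a+k\cdot q$, and
\begin{equation}\label{coef}
|W^a|_m+|B_0|_m+|B_1|_m+\|r\|_m\le C,\qquad h^a\ge\tfrac32\sigma_0 .
\end{equation}
Fix $c_0\in(0,1]$ so small that $\|w\|_m\le c_0$ implies $|k\cdot q|\le\sigma_0/2$.

\subsection{Delay scheme}\label{S2.3}
Let $\eps>0$ be small. Mollify $W^a,B_0,B_1,r$ at scale $\eps$, keeping their names. We use nonnegative kernels, shifted in $t$ and $z$ so that only values in the domain enter (after halving $T_1$) and so that $r=0$ for $t\le\eps$. Then \eqref{coef} holds uniformly in $\eps$, and the norms of all orders are finite. Put
\[
\tau=\eps^2,\qquad \bar a(t)=a(t-\tau),\qquad \delta a(x)=\frac{a(x+\eps)-a(x-\eps)}{2\eps}.
\]
The scheme is $w=0$ for $t\le0$ and, for $t\ge0$,
\begin{equation}\label{sch}
\frac{w-\bar w}{\tau}+M\delta\bar w-e_1h\p_z\omega=B_0\bar w+r,\qquad p|_{z=0}=0,
\end{equation}
where from now on
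\[
M=M(W^a+\bar w),\qquad h=h^a+k\cdot\bar q,\qquad \omega=h\p_zp+B_1\bar w .
\]
Call $w$ \emph{smooth} if all the norms $\|w(t)\|_j$ are locally bounded in $t$.

\emph{A smooth solution on $(-\infty,t_0]$ with $\|w\|_m\le c_0$ extends smoothly to $t\le\min(t_0+\tau,T_1)$.} Indeed, on that interval $\bar w$ is known and $\sigma_0\le h\le C$. The last two rows of \eqref{sch} give $q$ explicitly. The first row is, for each $(t,x)$, the ODE
\[
h^{-1}p-\tau\p_z(h\p_zp)=G,\qquad p|_{z=0}=0,
\]
with $G$ known and smooth. For small $\tau$ its bilinear form is coercive on $H^1_0(\R_+)$ with weight $(1+z)^{2\ell}$, so the Lax--Milgram lemma solves it uniquely. The operator depends smoothly on $(t,x)$, hence so does its inverse. Higher $z$-derivatives of $p$ are read off the ODE. There is no loss of smoothness at $t=0$, because $w=0$ for $t\le\eps$.

\subsection{Uniform bounds}
The operator $\delta$ is skew-adjoint and commutes with $D^\alpha$. It satisfies $\|\delta a\|_0\le\|\p_xa\|_0$ and $\|\delta a\|_0\le\eps^{-1}\|a\|_0$. This gives the following inequality. Let $S$ be a symmetric matrix with $|S|+|\p_xS|\le C$. If $(a-\bar a)/\tau+S\delta\bar a=R$ and $\|\bar a\|_0\le1$, then
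\begin{equation}\label{en}
\|a\|_0^2\le\|\bar a\|_0^2+C\tau+2\tau\langle R,a\rangle .
\end{equation}
To see this, write
\[
\|a\|_0^2-2\tau\langle R,a\rangle\le\|a-\tau R\|_0^2=\|\bar a-\tau S\delta\bar a\|_0^2
=\|\bar a\|_0^2-\tau\langle[S,\delta]\bar a,\bar a\rangle+\tau^2\|S\delta\bar a\|_0^2 .
\]
The operator $[S,\delta]$ has norm at most $\|\p_xS\|_{L^\infty}$, and the last term is at most $C\tau^2\eps^{-2}=C\tau$.

\begin{lemma}\label{main}
Let $\tau\le T\le T_1$ and $t_0\le T$. Let $w$ be a smooth solution of \eqref{sch} with $\|w(t)\|_m\le c_0$ for $t\le t_0$. Then
\[
\|w(t)\|_m^2\le C_1T\qquad\text{for } t\le t_0,
\]
where $C_1$ does not depend on $\eps$, $T$ or $t_0$.
\end{lemma}

\begin{proof}
We have $h\ge\sigma_0$ and $|M|_m+|h|_m+|1/h|_m\le C$. Below, $O(1)$ denotes a term with $\|O(1)\|_0\le C$. Write $w^\alpha=D^\alpha w$. By \eqref{prod} and \eqref{comm}, for $|\alpha|\le m$,
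\begin{equation}\label{Da}
\frac{w^\alpha-\bar w^\alpha}{\tau}+M\delta\bar w^\alpha=e_1D^\alpha(h\p_z\omega)+O(1).
\end{equation}
Fix $t\le t_0$ and let $t_n=t-n\tau$, $n\ge0$. Sums over $n$ run over the positive $t_n$, of which there are at most $2T/\tau$.

\smallskip
\noindent\underline{Normal derivatives of $p$.}
The difference quotients $(p-\bar p)/\tau$ and $\delta\bar w$ have $\|\cdot\|_{m-1}$-norm at most $1$. So the first row of \eqref{sch} bounds $\p_z\omega$. Since $h\p_z^2p=\p_z\omega-\p_zh\,\p_zp-\p_z(B_1\bar w)$, we get
\begin{equation}\label{ell}
\|\p_z\omega\|_{m-1}+\|\p_z^2p\|_{m-1}\le C .
\end{equation}
Also $\|p\|_{m-1}\le T$, because $p$ vanishes for $t\le0$ and $\|\p_tp\|_{m-1}\le1$. Interpolation in $z$, on each unit interval, gives
\begin{equation}\label{e1}
\|\p_zp\|_{m-1}^2\le C\|p\|_{m-1}\big(\|p\|_{m-1}+\|\p_z^2p\|_{m-1}\big)\le CT .
\end{equation}

\noindent\underline{Tangential derivatives.}
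Let $\alpha_3=0$. By \eqref{comm} and \eqref{ell},
\[
D^\alpha(h\p_z\omega)=h\p_zD^\alpha\omega+O(1),\qquad D^\alpha\omega=h\p_zp^\alpha+O(1).
\]
Since $p^\alpha|_{z=0}=0$, one integration by parts yields
\[
\langle h\p_zD^\alpha\omega,p^\alpha\rangle=-\big\langle h\p_zp^\alpha+O(1),\,h\p_zp^\alpha+O(1)\big\rangle\le-\tfrac12\sigma_0^2\|\p_zp^\alpha\|_0^2+C .
\]
Thus \eqref{en} and \eqref{Da} give
\[
\|w^\alpha\|_0^2+\sigma_0^2\tau\|\p_zp^\alpha\|_0^2\le\|\bar w^\alpha\|_0^2+C\tau .
\]
Sum over the times $t_n$ and over $\alpha$, and use \eqref{ell} for the non-tangential derivatives of $\p_zp$. The result is
\begin{equation}\label{e2}
\sum_{|\alpha|\le m,\ \alpha_3=0}\|w^\alpha(t)\|_0^2+\tau\sum_n\|\p_zp(t_n)\|_m^2\le CT .
\end{equation}

\noindent\underline{Normal derivatives of $q$.}
Let $\alpha_3\ge1$. The last two rows of \eqref{Da} read
\[
\frac{q^\alpha-\bar q^\alpha}{\tau}+(u^a+\bar p)\,\delta\bar q^\alpha=(f^a+\bar q)\,\delta\bar p^\alpha+O(1),
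\]
and $\|\delta\bar p^\alpha\|_0\le\|\p_z\bar p\|_m$. By \eqref{en},
\[
\|q^\alpha\|_0^2\le\|\bar q^\alpha\|_0^2+C\tau\big(1+\|\p_z\bar p\|_m^2\big).
\]
Summing over the $t_n$ and using \eqref{e2}, we find $\|q^\alpha(t)\|_0^2\le CT$. Together with \eqref{e1} and \eqref{e2}, this bounds every derivative in $\|w(t)\|_m$.
\end{proof}

\subsection{Proof of Proposition \ref{P}}\label{S2.5}
Let $T_*=\min\{T_1,c_0^2/(4C_1)\}$ and $\tau\le T_*$. Let $t_0$ be the supremum of the times $t\le T_*$ up to which \eqref{sch} has a smooth solution with $\|w\|_m\le c_0$. By Section \ref{S2.3}, the solution extends smoothly to $\min(t_0+\tau/2,T_*)$. By Lemma \ref{main}, $\|w\|_m\le c_0/2$ up to time $t_0$. Continuity in $t$ forces $t_0=T_*$.

The solutions are therefore bounded in $\cH^m_\ell$ on $(-\infty,T_*]$, uniformly in $\eps$. As $m\ge4$, their derivatives of order at most two are bounded and equicontinuous. Along a sequence $\eps\to0$ they converge in $C^2_{\rm loc}$ to some $w$ with $\|w\|_m\le c_0$. The difference quotients converge locally uniformly to $\p_tw$ and $\p_xw$, and the mollified coefficients converge in $C^1_{\rm loc}$. Hence $w$ solves \eqref{w}, and $W=W^a+w$ is the required solution. \qed

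\subsection{Proof of Theorem \ref{T1}}
\noindent\underline{Existence.}
In case (a), $W_0^\sharp$ satisfies \eqref{data} with $\ell=0$. In case (b), $|\p_y^ih_0|_{2m}<\infty$ for $i\le m$, so \eqref{prod} gives
\[
(h_0^{-1}\p_y)^i\big(W_0-W_\infty(0)\big)\in H^{2m}_{3m},\qquad i\le m .
\]
Lemma \ref{weight} with $s=2m$ then gives \eqref{data} with $\ell=m$.

In both cases Proposition \ref{P} provides a solution $W^\sharp$ of \eqref{S} with $h\ge\sigma_0$ and $W^\sharp-W_\infty\in\cH^m_\ell$. Its derivatives of order at most two are bounded and continuous, and it tends to $W_\infty$ as $z\to\infty$. Lemma \ref{equiv} turns it into an admissible solution of \eqref{BL}. In case (b), Lemma \ref{weight} with $s=m$ gives $W-W_\infty\in\cH^m$.

\smallskip
\noindent\underline{Uniqueness.}
By Lemma \ref{equiv} we may work with \eqref{S}. Use \eqref{diff} with the solution just constructed in the role of $W^a$, and any admissible solution with the same data in the role of $W$. The left side vanishes, and $B_0,B_1$ are bounded. The equation for $h=k\cdot f$ gives $\p_t(1/h)+\p_x(u/h)=0$, and \eqref{frozen} gives $\p_x(f/h)=0$. In other words,
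\[
\p_t(h^{-1}I_3)+\p_x\big(h^{-1}M(W)\big)=0 .
\]
Multiply \eqref{diff} by $e^{-z}w/h$ and integrate. There is no contribution from $z=\infty$, since $w$ and $\p_zp$ are bounded. We obtain
\[
\frac12\int_\Omega\frac{|w(t)|^2}{h}\,e^{-z}+\int_0^t\!\!\int_\Omega(h\p_zp+B_1w)(\p_zp-p)\,e^{-z}=\int_0^t\!\!\int_\Omega\frac{B_0w\cdot w}{h}\,e^{-z}.
\]
Here $h$ is bounded above and below, so $(h\p_zp+B_1w)(\p_zp-p)\ge-C|w|^2$. Gronwall's lemma gives $w=0$. \qed

\section{Loss of Unweighted Regularity}\label{S3}

\subsection{The example}
Let $\theta(t)=\frac12e^{-1/t}$ for $t>0$, and $\theta(0)=0$. Set
\[
F_1=\frac1{1+\theta(t)\cos x},\qquad F_2=0,\qquad U=-\theta'(t)F_1\sin x .
\]
Then $\p_t(1/F_1)+\p_x(U/F_1)=0$, which is the second equation of \eqref{Ber}. The first equation defines a periodic $P$, because $U$ is odd in $x$. Take $k=(1,0)$, $\sigma_0=\frac12$ and
\[
u_0=0,\qquad f_0=(1,\kappa(y)),\qquad \kappa(y)=\frac{\sin y}{1+y}.
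\]
Then $g_0=0$, so \eqref{str} holds, and $W_0-W_\infty(0)=(0,0,\kappa)$ lies in every $H^j$. The field $W_0$ is a steady solution when $\p_xP=0$, and our $\p_xP$ vanishes to infinite order at $t=0$. So $\p_t^jW|_{t=0}=0$ for all $j\ge1$, and the data are compatible to all orders. Since $\phi_0=y$, case (a) of Theorem \ref{T1} applies, and an admissible solution exists.

\subsection{Proof of Theorem \ref{T2}}
Suppose that an admissible solution has $f(t)-F(t)\in H^2(\Omega)$ at some time $t>0$. Then $\p_x(f_2/f_1)\in L^2(\Omega)$ at that time. By \eqref{frozen}, $f_2/f_1=\kappa(\phi)$, and therefore
\begin{equation}\label{L2}
\kappa'(\phi)\,\p_x\phi\in L^2(\Omega).
\end{equation}
On the other hand, $\p_x(f_1-F_1)\in H^1(\Omega)\subset L^\infty_xL^2_y$, so
\[
\p_x\phi=y\,\p_xF_1+\int_0^y\p_x(f_1-F_1)\,dy'=y\,\theta(t)F_1^2\sin x+O(\sqrt y)
\]
uniformly in $x$. Hence $|\p_x\phi|\ge c\,\phi$, with $c>0$, for $x\in[\pi/4,3\pi/4]$ and large $y$. Changing variables to $z=\phi$ in \eqref{L2} shows that $z\kappa'(z)$ is square integrable near infinity. This is false, since $z\kappa'(z)=\cos z+O(1/z)$. \qed

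\begin{thebibliography}{99}

\bibitem{AWXY} R. Alexandre, Y.-G. Wang, C.-J. Xu and T. Yang, Well-posedness of the Prandtl equation in Sobolev spaces, \emph{J. Amer. Math. Soc.} 28 (2015), 745--784.

\bibitem{AMU} R. Altmann, R. Maier and B. Unger, Semi-explicit discretization schemes for weakly-coupled elliptic-parabolic problems, arXiv:1909.03497.

\bibitem{D} C. M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

\bibitem{GD} D. G\'erard-Varet and E. Dormy, On the ill-posedness of the Prandtl equation, \emph{J. Amer. Math. Soc.} 23 (2010), 591--609.

\bibitem{IT} M. Ifrim and D. Tataru, Local well-posedness for quasilinear problems: a primer, arXiv:2008.05684.

\bibitem{LWXZ} S. Li, D. Wang, F. Xie and Z. Zhang, Effects of elasticity on the stability of viscoelastic boundary layers, arXiv:2611.20525.

\bibitem{LWXY} C.-J. Liu, D. Wang, F. Xie and T. Yang, Magnetic effects on the solvability of 2D MHD boundary layer equations without resistivity in Sobolev spaces, \emph{J. Funct. Anal.} 279 (2020), 108637; arXiv:2002.11888.

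\bibitem{LXY} C.-J. Liu, F. Xie and T. Yang, MHD boundary layers theory in Sobolev spaces without monotonicity I: Well-posedness theory, \emph{Comm. Pure Appl. Math.} 72 (2019), 63--121; arXiv:1611.05815.

\bibitem{MW} N. Masmoudi and T. K. Wong, Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods, \emph{Comm. Pure Appl. Math.} 68 (2015), 1683--1741.

\bibitem{O} O. A. Oleinik and V. N. Samokhin, \emph{Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, 1999.

\bibitem{RM} J. Rauch and F. Massey, Differentiability of solutions to hyperbolic initial-boundary value problems, \emph{Trans. Amer. Math. Soc.} 189 (1974), 303--318.

\bibitem{RW} M. Renardy and X. Wang, Well-posedness of boundary layer equations for time-dependent flow of non-Newtonian fluids, arXiv:1202.0685.

\bibitem{R} E. Rothe, Zweidimensionale parabolische Randwertaufgaben als Grenzfall eindimensionaler Randwertaufgaben, \emph{Math. Ann.} 102 (1930), 650--670.

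\end{thebibliography}

\end{document}
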